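\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\ul}{\mathsf{u}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}

\begin{document}

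\title{The Rouquier dimension of a restricted enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BIKO} the Rouquier dimension of the stable module category of a
finite dimensional algebra with finitely generated cohomology is bounded
from below in terms of the Krull dimension of the cohomology. In the present
paper we show that this bound is attained for the restricted enveloping
algebra $\ul$ of a semisimple Lie algebra in every characteristic $p$
greater than the Coxeter number. If $n$ is the number of roots, then the
bounded derived category of $\ul$ has dimension $n$, and the stable category
has dimension $n-1$. The same holds for each regular block. Matching upper
bounds were previously available through Loewy lengths, under the assumption
of Lusztig's character formula, which fails for some $p$ exponentially large
in the Coxeter number. We use instead a generator obtained from a tilting
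bundle on the Springer resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Restricted enveloping algebras}

\subsection{Basic notations and conventions}

Let $\kk$ be an algebraically closed field of characteristic $p$, and let
$G\neq 1$ be a connected, simply connected semisimple group over $\kk$, with
Lie algebra $\g$ and Weyl group $W$. We assume throughout that $p$ is greater
than the Coxeter number $h$ of each simple factor of $G$. In particular $p$
does not divide $|W|$. We write $n$ for the number of roots. It is the
dimension of the nilpotent cone $\mathcal N$, and $n\geq 2$.

Let $X$ be the Frobenius twist of the flag variety of $G$, with tangent sheaf
$\cT$ and cotangent sheaf $\Omega$. Let $\pi:\Nt=T^*X\to X$ be the cotangent
bundle. This is the Frobenius twist of the Springer resolution. It is a
smooth variety of dimension $n$ with trivial canonical bundle. The moment map
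$\Nt\to\g^{*(1)}$ is projective, and its fiber over $0$ is $X$ as a set.

For a finite dimensional algebra $B$ we let $D^b(B)$ denote the bounded
derived category of finite dimensional modules, and we set
$\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N[i])$. For self-injective $B$ we
identify the stable module category $\St(B)$ with the quotient of $D^b(B)$ by
the perfect complexes.

\subsection{Blocks and cohomology}\label{cohom}

Let $\ul=U(\g)/(x^p-x^{[p]})$ be the restricted enveloping algebra. It is a
finite dimensional Hopf algebra, hence self-injective. For a weight $\lambda$
let $\ul_\lambda$ be the direct factor of $\ul$ on which the Harish-Chandra
center acts with generalized character $\lambda$. We call it the block of
$\lambda$. The algebra $\ul$ is the product of its distinct blocks. The weight
$\lambda$ is \emph{regular} if $\langle\lambda+\rho,\check\alpha\rangle$ is
prime to $p$ for every root $\alpha$. The weight $0$ is regular, and $\ul_0$
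contains the trivial module $\kk$.

Put $C=H^\bullet(\ul,\kk)$. By \cite{AJ,FP}, the ring $C$ is the coordinate
ring of $\mathcal N^{(1)}$, with generators in degree $2$. It is therefore a
complete intersection of dimension $n$. The tensor product makes $C$ act on
$D^b(\ul)$ by natural transformations from the identity functor to its
shifts, and every $\Hom^\bullet(M,N)$ is a finitely generated $C$-module.

\subsection{Dimension of a triangulated category}

Let $K$ be an object of a triangulated category $\mathcal D$. Let
$\langle K\rangle_1$ consist of the direct summands of finite sums of shifts
of $K$. Let $\langle K\rangle_{r+1}$ consist of the direct summands of
extensions of an object of $\langle K\rangle_1$ by an object of
$\langle K\rangle_r$. We say that $K$ \emph{generates} $\mathcal D$ if every
object lies in some $\langle K\rangle_r$. Following Rouquier \cite{Ro},
$\dim\mathcal D$ is the least $d$ such that
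$\mathcal D=\langle K\rangle_{d+1}$ for some $K$.

We will use the ghost lemma in the following form, see
\cite[Lemma 4.11]{Ro}.

\begin{lemma}\label{ghost}
Let $F_r\to F_{r-1}\to\dots\to F_0$ be natural transformations of
cohomological functors on $\mathcal D$. If each of them vanishes on all
shifts of $K$, then their composition vanishes on $\langle K\rangle_r$.
\end{lemma}

\section{A generator for the derived category of a regular block}

\subsection{The regular block as a derived fiber}

Let $\Lambda$ be the exterior algebra of $\Omega$, viewed as a sheaf of
DG-algebras on $X$ with zero differential and with $\Omega$ in degree $-1$.
Let $D(\Lambda)$ be the derived category of sheaves of DG-modules over
$\Lambda$. Let $D^{fg}(\Lambda)$ be the full subcategory of objects with
bounded coherent cohomology.

The algebra $\Lambda$ is the structure sheaf of the derived fiber over $0$ of
the Grothendieck--Springer map. The description of a regular block by this
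DG-scheme, and the passage from it to $\Nt$ by Koszul duality, are outlined
in \cite[\S2.4]{BL}. The following theorem is proved in
\cite[\S\S2.3, 3.4]{Ri}, using the localization theorem of \cite{BMR}. It
requires only $p>h$.

\begin{theorem}\label{loc}
For every regular weight $\lambda$ there is an equivalence of triangulated
categories $D^b(\ul_\lambda)\cong D^{fg}(\Lambda)$.
\end{theorem}

\subsection{A tilting bundle on the Springer resolution}

The group $\Gm$ acts on $\Nt$ by dilation of the fibers. We normalize
gradings so that functions linear along the fibers have degree $2$. Then a
$\Gm$-equivariant coherent sheaf on $\Nt$ gives a graded module over
$\cS=\Sym(\cT)$, where $\cT$ is placed in degree $2$.

The next result is part of \cite[Theorem 1.5.1]{BM}. It also holds for all
$p>h$.

\begin{theorem}\label{tilt}
There is a $\Gm$-equivariant vector bundle $\cE$ on $\Nt$ which is a tilting
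generator. That is, $\Ext^{i}(\cE,\cE)=0$ for $i>0$, the bundle $\cE$
generates $D^bCoh(\Nt)$, and $R\Hom(\cE,-)$ is an equivalence from
$D^bCoh(\Nt)$ to the bounded derived category of finitely generated right
modules over $A=\End(\cE)$.
\end{theorem}

The ring $A$ is graded. The polynomial ring $R=\OO(\g^{*(1)})$, with
generators in degree $2$, maps to the center of $A$, and $A$ is a finite
$R$-module. Let $R_+\subset R$ be the ideal of the origin. Since $\cE$
generates, every finitely generated $A$-module has finite projective
dimension. We do not assume that $A$ is Koszul, or even that it vanishes in
negative degrees.

\begin{lemma}\label{gldim}
Let $Y$ and $Z$ be finitely generated graded $A$-modules.

a) The projective dimension of $Z$ is at most $n$.

b) If $Z$ has no non-zero finite dimensional submodule, then
$\Ext^n_A(Z,Y)=0$.
\end{lemma}

\begin{proof}
a) Let $Z\ne0$ have projective dimension $d$. Then $\Ext^d_A(Z,A)\neq0$, and
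the functor $\Ext^d_A(Z,-)$ is right exact. For $L=A/R_+A$ the graded
Nakayama lemma gives
$$\Ext^d_A(Z,L)=\Ext^d_A(Z,A)/R_+\Ext^d_A(Z,A)\neq 0 .$$
The equivalence of Theorem \ref{tilt} is $R$-linear, so $L$ corresponds to a
complex supported on the projective variety $X\subset\Nt$. The canonical
bundle of $\Nt$ is trivial, hence Serre duality gives
$\Ext^d_A(Z,L)\cong\Ext^{n-d}_A(L,Z)^*$. Therefore $d\leq n$.

b) The elements of $Z$ killed by $R_+$ form a finite dimensional submodule,
which must be zero. So $R_+$ is not an associated prime of $Z$. As $\kk$ is
infinite, some $x\in R$ of degree $2$ is not a zero divisor on $Z$. By (a) we
have $\Ext^{n+1}_A(Z/xZ,Y)=0$, so $x$ acts surjectively on $\Ext^n_A(Z,Y)$.
This is a finitely generated graded $R$-module, hence it vanishes.
\end{proof}

\subsection{Springer resolution and $\ul$-modules}

We now carry $\cE$ over to the regular block.

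\begin{theorem}\label{gen}
Let $\lambda$ be regular. The category $D^b(\ul_\lambda)$ has a generator $K$
such that $\Hom^\bullet(K,K)\cong A$ as graded algebras.
\end{theorem}

\begin{proof}
By Theorem \ref{loc} we can work in $D^{fg}(\Lambda)$. We use the functor of
linear Koszul duality (cf.\ \cite[\S2]{Ri}), and we check the properties that
we need directly.

For a graded $\cS$-module $\cF$ put
$$\kappa(\cF)=\uHom_{\OO_X}(\Lambda,\cF)=\Lambda^*\otimes\cF .$$
This is a module over the graded commutative algebra $\Lambda\otimes\cS$. The
identity map of $\cT$ defines a global section of
$\Omega\otimes\cT\subset\Lambda\otimes\cS$ of degree $1$ and square zero. We
take its action as the differential of $\kappa(\cF)$. In this way $\kappa$
becomes an exact functor from graded $\cS$-modules to DG-modules over
$\Lambda$, and it takes shifts of grading to homological shifts.

The complex $\kappa(\cS)$ is the Koszul complex. Thus for a vector bundle
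$\mathcal V$ on $X$ the natural inclusion
\begin{equation}\label{kos}
\mathcal V\longrightarrow\kappa(\cS\otimes\mathcal V)
\end{equation}
is a quasi-isomorphism. Here $\Lambda$ acts on $\mathcal V$ through the
augmentation.

Set $K=\kappa(\cE)$. By the graded Nakayama lemma, $\cE$ is locally on $X$ a
finite sum of shifts of $\cS$. Hence $K$ lies in $D^{fg}(\Lambda)$.

\smallskip
\emph{Step 1. The algebra $\Hom^\bullet(K,K)$.}
Let $U\subset X$ be an affine open subset. We first compute
$\Hom^\bullet(\OO_U,\kappa(\cS))$ in the derived category of
$\Lambda|_U$-modules. Filter $\kappa(\cS)$ by the DG-submodules
$\kappa(\cS_{\geq j})$. The $j$-th subquotient is coinduced from the sheaf
$\cS_j$ placed in degree $j$. By adjunction it contributes
$\Gamma(U,\cS_j)$ in degree $j$, and nothing in other degrees. Moreover,
$\kappa(\cS_{\geq j})$ lies in degrees $\geq j$, so it contributes nothing in
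degrees below $j$. Only even $j$ occur, hence all connecting maps vanish, and
$$\Hom(\OO_U,\kappa(\cS)[j])=\Gamma(U,\cS_j).$$
Under this identification a section $s$ corresponds to the composition of
\eqref{kos} with multiplication by $s$. Consequently the natural map
$\Gamma(U,\cS)\to\Hom^\bullet(\kappa(\cS)|_U,\kappa(\cS)|_U)$ is an
isomorphism.

Since $\cE$ is locally free over $\cS$, the map of complexes of sheaves
$$\uHom_{\cS}(\cE,\cE)\longrightarrow R\uHom_\Lambda(K,K)$$
induced by $\kappa$ is a quasi-isomorphism. The source has zero differential,
and its $q$-th sheaf cohomology is $\Ext^q_{\Nt}(\cE,\cE)$, which vanishes
for $q>0$. Taking hypercohomology, we see that the algebra homomorphism
$A\to\Hom^\bullet(K,K)$ induced by $\kappa$ is bijective.

\smallskip
\emph{Step 2. The object $K$ generates.}
Let $\mathcal D'$ be the thick subcategory generated by $K$. The algebra
$\Lambda$ lies in non-positive degrees, so its DG-modules can be truncated.
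Thus every object of $D^{fg}(\Lambda)$ is an iterated extension of shifts of
coherent $\OO_X$-modules. Fix a very ample line bundle $\OO(1)$ on $X$. For
any $m_0$, the bundles $\OO(m)$ with $m\geq m_0$ generate $D^bCoh(X)$ as a
thick subcategory. It therefore suffices to show that $\OO(m)\in\mathcal D'$
for all large $m$.

The bundle $\pi^*\OO(1)$ is ample relative to the moment map. So for large
$m$ the complex $R\Hom(\cE,\pi^*\OO(m))$ is a finitely generated graded
$A$-module in degree zero. Take a finite resolution of it by finitely
generated graded projective modules, and tensor the resolution with $\cE$
over $A$. By Theorem \ref{tilt}, this gives a finite resolution of the graded
$\cS$-module $\cS\otimes\OO(m)$ by direct summands of finite sums of shifts
of $\cE$. Applying the exact functor $\kappa$ and using \eqref{kos}, we get
$\OO(m)\in\mathcal D'$.
\end{proof}

\section{Dimension of the derived and the stable category}

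\subsection{The result}

\begin{theorem}\label{main}
Let $p>h$, and let $B$ be either the restricted enveloping algebra $\ul$ or
one of its regular blocks. Then
$$\dim D^b(B)=n,\qquad \dim\St(B)=n-1,$$
where $n=\dim\mathcal N$ is the number of roots. For a regular block both
values are realized by the generator $K$ of Theorem \ref{gen}.
\end{theorem}

For example, for $\g=\mathfrak{sl}_m$ and any prime $p>m$ the two dimensions
are $m(m-1)$ and $m(m-1)-1$.

The theorem follows from three propositions.

\begin{proposition}\label{upper}
For regular $\lambda$ we have $D^b(\ul_\lambda)=\langle K\rangle_{n+1}$ and
$\St(\ul_\lambda)=\langle K\rangle_{n}$.
\end{proposition}

\begin{proposition}\label{lower}
We have $\dim D^b(\ul_0)\geq n$ and $\dim\St(\ul_0)\geq n-1$.
\end{proposition}

\begin{proposition}\label{sing}
For every weight $\mu$ we have $\dim D^b(\ul_\mu)\leq n$ and
$\dim\St(\ul_\mu)\leq n-1$.
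\end{proposition}

Indeed, by Theorem \ref{loc} all regular blocks are derived equivalent. A
derived equivalence preserves perfect complexes, so their stable categories
are equivalent too. Propositions \ref{upper} and \ref{lower} then give the
theorem for regular blocks. The dimension of a finite product of categories
is the maximum of the dimensions of the factors, so Proposition \ref{sing}
gives the theorem for $\ul$.

\subsection{The proof}

The first equality in Proposition \ref{upper} is obtained from a standard
Adams resolution, cf.\ \cite{Ch,KK}. For the second we have to save one step
of that resolution.

\begin{proof}[Proof of Proposition \ref{upper}]
For $M\in D^b(\ul_\lambda)$ put $H(M)=\Hom^\bullet(K,M)$. This is a graded
right $A$-module. Since $K$ generates and $A$ is Noetherian, $H(M)$ is
finitely generated, and it vanishes only for $M=0$.

Let $\cP=\langle K\rangle_1$. The functor $H$ identifies $\cP$ with the
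category of finitely generated graded projective $A$-modules. For $P\in\cP$,
morphisms $P\to M$ are the same as homomorphisms $H(P)\to H(M)$ of degree
zero. In particular, if $H(M)$ is projective then $M\in\cP$.

Given $M=M_0$, choose distinguished triangles
\begin{equation}\label{tower}
M_{j+1}\xrightarrow{\ \iota_j\ }P_j\longrightarrow M_j
\xrightarrow{\ g_j\ }M_{j+1}[1],\qquad 0\leq j<n,
\end{equation}
with $P_j\in\cP$ and $H(P_j)\to H(M_j)$ surjective. We obtain an exact
sequence
\begin{equation}\label{res}
0\to H(M_n)\to H(P_{n-1})\to\dots\to H(P_0)\to H(M)\to0 .
\end{equation}
By Lemma \ref{gldim}(a) the module $H(M_n)$ is projective. Hence
$M_n\in\cP$, and $M\in\langle K\rangle_{n+1}$.

Let $g:M\to M_n[n]$ be the composition of the shifts of the maps $g_j$. By
the octahedral axiom there is a triangle $M'\to M\to M_n[n]$ with second map
$g$ and with $M'\in\langle K\rangle_n$. We will show that $g$ factors through
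a perfect complex. Then $g=0$ in $\St(\ul_\lambda)$, so $M$ is a direct
summand of $M'$ in that category, and the proposition follows.

Let $\tau\subset H(M)$ be the largest finite dimensional submodule. It exists
because $H(M)$ is Noetherian, and it is graded. Take a bounded below
resolution $I$ of $M$ by finite dimensional injective modules. Let $Q$ be the
quotient of $I$ by its terms of degree greater than $r$. The complex $Q$ is
perfect, since $\ul_\lambda$ is self-injective. The kernel of $I\to Q$ lies
in degrees greater than $r$, and $K$ is bounded. Hence for large $r$ the map
$f:M\to Q$ induces an injection on $\tau$. Fix such an $r$.

The kernel $Z$ of $H(f)$ then has no non-zero finite dimensional submodule.
Let $Z'$ be the image of $H(f)$, and let $Y$ be a finitely generated graded
$A$-module. Consider the maps
\begin{equation}\label{onto}
\Ext^n_A(H(Q),Y)\longrightarrow\Ext^n_A(Z',Y)\longrightarrow
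\Ext^n_A(H(M),Y).
\end{equation}
The first is surjective because $\Ext^{n+1}_A(H(Q)/Z',Y)=0$, by Lemma
\ref{gldim}(a). The second is surjective because $\Ext^n_A(Z,Y)=0$, by Lemma
\ref{gldim}(b).

Choose triangles as in \eqref{tower} for $Q$, with terms $Q_j$ and $P'_j$,
and let $g':Q\to Q_n[n]$ be the corresponding composition. Again
$Q_n\in\cP$. Since $H(P_j)$ is projective, $f$ extends step by step to
morphisms of triangles. This gives maps $f_j:M_j\to Q_j$ with
$$f_n[n]\circ g=g'\circ f,$$
and it induces a morphism from \eqref{res} to the analogous resolution of
$H(Q)$.

Now take $Y=H(M_n)$. By \eqref{res}, the identity of $H(M_n)$ represents a
class of degree zero in $\Ext^n_A(H(M),Y)$. Lift this class along
\eqref{onto}. The objects $M_n$, $Q_n$ and $P_{n-1}$ all lie in $\cP$, where
$H$ is fully faithful. So the lift provides morphisms $v:Q_n\to M_n$ and
$w:P_{n-1}\to M_n$ with
$$\operatorname{id}_{M_n}=v\circ f_n+w\circ\iota_{n-1}.$$
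We have $\iota_{n-1}[1]\circ g_{n-1}=0$, hence $\iota_{n-1}[n]\circ g=0$.
Therefore
$$g=v[n]\circ f_n[n]\circ g=v[n]\circ g'\circ f ,$$
and $g$ factors through $Q$.
\end{proof}

The stable part of Proposition \ref{lower} is a case of the bound in
\cite{BIKO}. We include it because one construction proves both parts. It
uses Koszul objects as in \cite{BIKO}, together with the non-vanishing of a
monomial, which is used for commutative rings in \cite{Mi}.

\begin{proof}[Proof of Proposition \ref{lower}]
Choose a system of parameters $x_1,\dots,x_n$ of degree $2$ in the ring $C$
of \S\ref{cohom}. As $C$ is Cohen--Macaulay, it is a free module over
$\kk[x_1,\dots,x_n]$.

Let $V$ be any object of $D^b(\ul_0)$. Starting with $Y_0=\kk$, we construct
objects $Y_1,\dots,Y_n$. Suppose that $Y_{i-1}$ is given. The $C$-module
$\Hom^\bullet(V,Y_{i-1})$ is Noetherian, so its $x_i$-power torsion is killed
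by $x_i^{c_i}$ for some $c_i\geq0$. Define $Y_i$ by a triangle
$$Y_{i-1}\xrightarrow{\ x_i^{c_i+1}\ }Y_{i-1}[2c_i+2]\longrightarrow Y_i
\xrightarrow{\ \partial_i\ }Y_{i-1}[1].$$
The image of $\partial_i$ in $\Hom^\bullet(V,Y_{i-1})$ is killed by
$x_i^{c_i+1}$, hence by $x_i^{c_i}$. Thus the morphism
$\phi_i=x_i^{c_i}\partial_i$, from $Y_i$ to a shift of $Y_{i-1}$, induces
zero on $\Hom^\bullet(V,-)$.

The elements $x_i^{c_i+1}$ form a regular sequence in $C$. By induction on
$i$, the long exact sequences of the triangles give an isomorphism of
$C$-modules
$$\Hom^\bullet(Y_i,\kk)\cong C/(x_1^{c_1+1},\dots,x_i^{c_i+1}),$$
which takes $\partial_1\cdots\partial_i$ to $1$ (we omit shifts from the
notation). It takes $\phi_1\cdots\phi_i$ to $x_1^{c_1}\cdots x_i^{c_i}$. By
the freeness of $C$ this element is non-zero, and for $i=n-1$ it is not
killed by any power of $x_n$.

Apply Lemma \ref{ghost} to the functors $\Hom^\bullet(-,Y_i)$,
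$0\leq i\leq n$, and evaluate on the identity of $Y_n$. Since
$\phi_1\cdots\phi_n\neq0$, we get $Y_n\notin\langle V\rangle_n$. As $V$ was
arbitrary, $\dim D^b(\ul_0)\geq n$.

The cohomological functors $\Hom^\bullet(-,Y_i)[x_n^{-1}]$ vanish on perfect
complexes, so they descend to $\St(\ul_0)$. Apply Lemma \ref{ghost} to them
for $0\leq i\leq n-1$. Since $\phi_1\cdots\phi_{n-1}$ remains non-zero after
inverting $x_n$, we get $Y_{n-1}\notin\langle V\rangle_{n-1}$ in
$\St(\ul_0)$. Hence $\dim\St(\ul_0)\geq n-1$.
\end{proof}

\subsection{Singular blocks}

It remains to treat the weights which are not regular.

\begin{proof}[Proof of Proposition \ref{sing}]
The block $\ul_\mu$ depends only on the orbit of $\mu$ modulo $p$ under the
dot action of $W$. Since $p$ is good, the roots $\alpha$ for which $p$
divides $\langle\mu+\rho,\check\alpha\rangle$ form a Levi subsystem. After
conjugating by $W$ and subtracting multiples of $p$ times the fundamental
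weights, we can assume that the stabilizer of $\mu$ in the affine Weyl group
is the Weyl group $W_P$ of a standard parabolic subgroup $P$. Choose a
regular weight $\lambda$ whose alcove contains $\mu$ in its closure.

Let $T_\lambda^\mu$ and $T_\mu^\lambda$ be the translation functors. They are
direct summands of functors of tensoring with finite dimensional
$G$-modules. So they are exact, and they preserve restricted modules and
projective $\ul$-modules.

Let $q:\gt\to\gt_P$ be the Frobenius twist of the projection from the
Grothendieck--Springer variety to its parabolic version. We need the
following result of \cite[Theorem 1.5.1 and Lemma 2.2.5]{BMR2}. Consider
finitely generated $U(\g)$-modules with generalized Frobenius character $0$
and generalized Harish-Chandra character $\lambda$, respectively $\mu$. Their
bounded derived category is equivalent to that of coherent sheaves on $\gt$,
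respectively $\gt_P$, supported on the zero section. Under these equivalences
$T_\lambda^\mu$ corresponds to $Rq_*$, and $T_\mu^\lambda$ corresponds to
$Lq^*$.

The map $q$ is a proper, generically finite map of smooth varieties. Its
degree $|W_P|$ is prime to $p$. The Jacobian of $q$ and the trace of
Grothendieck duality give morphisms
$$\OO\longrightarrow Rq_*\OO\longrightarrow Rq_*q^!\OO\longrightarrow\OO .$$
Their composition is multiplication by $|W_P|$, as one checks over the locus
where $q$ is finite \'etale. By the projection formula, the identity functor
is a direct summand of $Rq_*Lq^*$. Restricting to $\ul_\mu$-modules, we see
that the identity is a direct summand of the exact functor
$T_\lambda^\mu T_\mu^\lambda$.

Thus every $M\in D^b(\ul_\mu)$ is a direct summand of
$T_\lambda^\mu(T_\mu^\lambda M)$. Proposition \ref{upper} now gives
$D^b(\ul_\mu)=\langle T_\lambda^\mu K\rangle_{n+1}$ and
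$\St(\ul_\mu)=\langle T_\lambda^\mu K\rangle_{n}$.
\end{proof}

\subsection{Comparison with the Loewy length bound}

A non-semisimple self-injective algebra $B$ of Loewy length $\ell$ satisfies
$\dim D^b(B)\leq\ell-1$ and $\dim\St(B)\leq\ell-2$. Rouquier \cite{Ro2} used
the second inequality to compute the dimension of the stable category of an
exterior algebra.

When $p$ is so large that Lusztig's character formula holds, the regular
blocks of $\ul$ are Koszul and have Loewy length $n+1$, see
\cite{AJS,Ri,Ri2}. In that range the upper bounds of Theorem \ref{main} for
regular blocks follow from these papers, and the stable equality follows by
combining them with \cite{BIKO}. However, Williamson \cite{Wi} showed that
the character formula fails for some primes exponentially large in $h$. For
such primes this route is not available. The proof above uses no information
about the simple modules or the radical filtration. Their role is taken by
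the object $K$, which exists for all $p>h$.

\begin{remark}
Two related questions are not settled here. For an individual singular block
we obtain only the upper bounds of Proposition \ref{sing}. We also do not
determine Auslander's representation dimension of $\ul_0$. It is at least
$\dim\St(\ul_0)+2=n+1$ by \cite{Ro2}, and at most the Loewy length, so it
equals $n+1$ when Lusztig's formula holds. We do not know whether this
remains true for all $p>h$.
\end{remark}

\end{document}
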